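# A mirror theorem for Calabi–Yau manifolds glued from two Fano manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a Calabi–Yau manifold with a Tyurin degeneration whose components are blow-ups of Fano manifolds $F_1,F_2$. We compute the $J$-function of $X$ from those of $F_1$ and $F_2$. No toric structure is needed, and in dimension at least four the two Fano manifolds are arbitrary. The two Landau–Ginzburg periods are glued by a Birkhoff factorization, and we prove that this gluing solves the genus zero degeneration formula. When the two periods agree, it reduces to the Hadamard product formula of Doran–Kostiuk–You. Under a nondegeneracy condition, the generalized functional invariants glue to a rational curve and the $I$-function of $X$ satisfies Picard–Fuchs equations.

**Contents.** 1. Introduction. 2. Preparation. 3. Tyurin degeneration to two Fano threefolds of degree 12. 4. Tyurin degenerations in all dimensions. 5. Gromov–Witten invariants.

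## 1. Introduction

### 1.1. The Doran–Harder–Thompson conjecture

A Tyurin degeneration $X\leadsto X_1\cup_D X_2$ is a projective family over a curve with smooth total space. Its special fiber has two smooth components, which meet transversally along a common anticanonical divisor $D$. Doran, Harder and Thompson [DHT] conjectured that the mirror of $X$ is fibered over $\mathbb P^1$ and is obtained by gluing the Landau–Ginzburg (LG) mirrors of $(X_1,D)$ and $(X_2,D)$.

They checked Euler numbers. Kanazawa [Ka] treated elliptic curves, and Barrott–Doran [BD] constructed the fibration in the presence of a compatible toric degeneration. For toric complete intersections, Doran–Kostiuk–You [DKY, DKY2] found a Hadamard product relation among the $I$-functions of $X$, $X_1$, $X_2$ and $D$.

In [DKY] all four $I$-functions are known beforehand, and the relation is checked by comparing coefficients. This leaves two questions. Does gluing compute the Gromov–Witten invariants of $X$ when no mirror theorem for $X$ is available? And how is gluing related to the degeneration formula? The second question is raised in [DKY, §1.3]. We answer both for the following class of degenerations.

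### 1.2. The gluing formula

Let $F_1,F_2$ be projective manifolds of dimension $n\ge3$ with nef anticanonical class and a common smooth anticanonical divisor $D$. Let $X_i$ be the blow-up of $F_i$ along a smooth, possibly empty, divisor of $D$. The precise hypotheses are in §4.1. The main one is that the divisor classes of $F_1$ and $F_2$ match on $D$. It holds automatically if the $F_i$ are Fano and $n\geq4$.

The small $J$-function of $F_i$ determines an explicit series $I_i(t,Q_i;w)$, the period of the LG model of $(X_i,D)$. Here $w$ is the coordinate on the base of the LG model. There are unique series $f_1,c_1$ in $w$ and $f_2,c_2$ in $w^{-1}$, normalized at $w=\infty$, such that
$$G_1=f_1\,I_1(t+c_1,Q_1;w),\qquad G_2=f_2\,I_2(t+c_2,Q_2;w^{-1})$$
have the same restriction to $D$. They are computed by a simple iteration (Proposition 4.1).

**Theorem 1.1** (= Theorem 5.4). *The pair*
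$$I^X=\Big(\frac1{2\pi i}\oint G_1\frac{dw}w,\ \frac1{2\pi i}\oint G_2\frac{dw}w\Big)$$
*is an $I$-function for $X$. That is, if $I^X=\varpi\,(1+\tau/z+\cdots)$, then $I^X/\varpi$ represents $J_X(\tau)$.*

Each $F_i$ gives an $I$-function for $D$. If these two agree, then $f_i,c_i$ are elementary and we obtain the formula of [DKY] (Corollary 4.2). They need not agree. In the example of §3, $X$ has $336$ lines, while using either period alone gives $288$ or $384$.

The next theorem says that the glued object is algebraic. We call $D$ *nondegenerate* if its nonzero genus zero invariants occur in a spanning set of degrees (Definition 4.5). In Picard rank one, a single nonzero invariant suffices.

**Theorem 1.2** (= Theorems 4.4 and 4.7, Proposition 4.6). *Suppose $F_1,F_2$ are Fano and $D$ is nondegenerate. Then the generalized functional invariants of the two LG models glue to a rational function on $\mathbb P^1$, whose coefficients are algebraic in the parameters. Moreover, $I^X$ satisfies a linear differential system of finite rank with rational coefficients.*

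These results concern periods and functional invariants; we do not construct a mirror variety. We also do not treat pairs of threefolds whose divisor classes on the K3 surface $D$ are unrelated.

### 1.3. Gromov–Witten invariants

The degeneration formula [Li] involves relative invariants with arbitrarily many markings, all of positive contact order. The relative mirror theorem of Fan–Tseng–You [FTY] also produces markings of negative contact order. This is one of the obstacles listed at the end of [DKY].

We remove these markings by a change of coordinate on the LG base. The extended $I$-function of the $r$-th root stack behaves like an integral against $e^{w^r/z}$. If $y$ is a nilpotent perturbation of $w$ by Laurent terms, then $y^r$ is a *polynomial* in $w$ for large $r$. Replacing $w$ by $y$ therefore preserves Givental's cone. For the right choice of $y$, only positive contact orders remain (Theorem 5.3).

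The hypersurface model of the root stack is taken from [FTY], and the deformation by differential operators from Givental [Gi]. Gräfnitz–Ruddat–Zaslow [GRZ] and You [Y1, Y2] relate the LG potential to the mirror map using two-point relative invariants, and our coordinate change extends theirs. Reading the genus zero degeneration formula as a pair of matching equations is familiar from symplectic field theory [EGH].

## 2. Preparation

### 2.1. Periods

Let $F$ be a projective manifold of dimension $n\ge 3$ with $N=-K_F$ nef. Let $D\in|N|$ be smooth and connected, with $H^1(D,\mathbb Q)=0$. Fix a subspace $V\subset H^2(F,\mathbb Q)$ that contains $N$ and an ample class and injects into $H^2(D,\mathbb Q)$.

The *degree* of a curve is the linear form $\beta$ it defines on $V$. We sum invariants over all classes of a given degree and write $q^\beta=e^{t\cdot\beta}$ for $t\in V$. The small $J$-function is
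$$J_F(t)=e^{t/z}\sum_\beta J_\beta q^\beta,\qquad J_0=1,\qquad J_\beta=\sum_a\phi^a\Big\langle\frac{\phi_a}{z(z-\psi)}\Big\rangle^F_{0,1,\beta},$$
where $\phi_a,\phi^a$ are dual bases of $H^*(F)$. We call $V$ *admissible* if the $H^2$-component of every $J_\beta$ lies in $V$. This is automatic for $V=H^2(F,\mathbb Q)$, and we assume it from now on.

The *period of $D$ determined by $F$* is
$$\Pi(t)=e^{t/z}\sum_\beta\Pi_\beta q^\beta,\qquad \Pi_\beta=J_\beta|_D\prod_{k=1}^{N\cdot\beta}(N+kz).$$
Its coefficients lie in $\bigoplus_k H^{2k}(D)z^{-k}$. Write $\Pi=\pi(t)\,(1+\tau(t)/z+\cdots)$. The quantum Lefschetz theorem [CG] gives
$$\Pi(t)=\pi(t)\,J_D(\tau(t)),\qquad \tau(t)\in V. \tag{1}$$

### 2.2. Periods of LG models

Let $L\in V$ be a nef line bundle, with a section that cuts out a smooth divisor $C\subset D$. We allow $L=0$ and $C=\emptyset$. Let $Y=\mathrm{Bl}_CF$, with exceptional divisor $E$, and put
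$$\nu=N-L,\qquad A=L-E,\qquad B=N-E=A+\nu .$$
The strict transform of $D$ is isomorphic to $D$ and has class $B=-K_Y$. We have $A|_D=0$ and $B|_D=\nu$.

**Definition 2.1.** Put $\sigma=t+A\log Q$. The *LG period* of $(Y,D)$ is the $H^*(Y)$-valued series
$$I(t,Q;w)=e^{\sigma/z}\sum_{\beta,e}J_\beta\prod_{k=1}^{e+N\cdot\beta}(A+N+kz)\,\frac{\prod_{k\le0}(A+kz)}{\prod_{k\le e}(A+kz)}\;q^\beta Q^e\,w^{-m}.$$
Here $m=e+\nu\cdot\beta$, and the sum runs over the pairs $(\beta,e)$ with $e\ge0$ or $m\ge0$.

The coefficients lie in $\bigoplus_kH^{2k}(Y)z^{-k}$. The terms with $e<0$ vanish on $D$, so the binomial series gives
$$I(t,Q;w)|_D=\frac{w^{\nu/z}}{1-Q/w}\;\Pi\big(t-\nu\log w-N\log(1-Q/w)\big).\tag{2}$$
The argument of $\Pi$ is the logarithm of the generalized functional invariant of [DKY].

### 2.3. Generalized functional invariants

Suppose $D$ lies in two such manifolds $F_1,F_2$, with the same space $V\subset H^2(D,\mathbb Q)$ of dimension $\rho$ and a common ample class. We get two periods $\Pi_1,\Pi_2$. By (1), the equation
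$$a\,\Pi_1(t)=a'\,\Pi_2(t')$$
defines a formal change of variables $\varphi:(\log a,t)\mapsto(\log a',t')$, which is the identity at $q=0$. Let $T_i$ be the torus whose character lattice is generated by the degrees of curves in $F_i$.

**Definition 2.2.** The two periods have a *common moduli space* if there are dominant rational maps $\mu_i:\mathbb C^*\times T_i\dashrightarrow\mathbb C^{\rho+1}$ with $\mu_1=\mu_2\circ\varphi$.

The target plays the role of the moduli space of mirrors of $D$ equipped with a volume form. The condition is the period version of the assumption in [DHT] that both LG models have the same fibers.

## 3. Tyurin degeneration to two Fano threefolds of degree 12

This section illustrates the general results and is not used in their proofs.

Let $Z_1$ be the flag threefold and $Z_2=(\mathbb P^1)^3$, and write $-K_{Z_i}=2H$. Both contain the sextic del Pezzo surface $S$ as a member of $|H|$. Let $F_i\to Z_i$ be double covers branched along smooth members of $|2H|$ that cut the same smooth curve on $S$. The preimage $D$ of $S$ is a K3 surface, anticanonical in both.

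Take $V=\mathbb QH$, $L_1=0$ and $L_2=2H$. By [KN], $F_1\cup_D\mathrm{Bl}_CF_2$ smooths to a Calabi–Yau threefold $X$ with $H^3=24$.

### 3.1. Generalized functional invariants

Put $\kappa_1=4$ and $\kappa_2=6$. Quantum Lefschetz gives
$$J_{F_i}=e^{-\kappa_iq/z}q^{H/z}\sum_d J^{Z_i}_d\,b_d\,q^d,\qquad b_d=\frac{\prod_{k=1}^{2d}(2H+kz)}{\prod_{k=1}^d(H+kz)}.$$
By symmetry, $V$ is admissible. Quantum Lefschetz also gives
$$J_S=e^{-\kappa_iq/2z}q^{H/z}\sum_dJ_d^{Z_i}\prod_{k=1}^d(H+kz)\,q^d.$$
Let $R=q^{H/z}\sum_dJ^S_d\,b_d\,q^d$. Two applications of the binomial series yield
$$\Pi_i(q)=(1-\kappa_i^2q^2)^{-1/2}\,R\Big(\frac q{1-\kappa_iq}\Big).$$
So Definition 2.2 holds with $\mu_i=\big(a^2/(1-\kappa_i^2q^2),\ q/(1-\kappa_iq)\big)$. The two periods are different: $\pi_1=1+44q^2+\cdots$ and $\pi_2=1+54q^2+\cdots$.

### 3.2. Relation among periods

Set $z=1$, $Q_1=0$ and $Q_2=Q$, and work modulo $q^2$ and $H^3$. The coefficients of $q$ in $J_{F_1}$ and $J_{F_2}$ are $6(H-H^2)$ and $8(H-H^2)$. Solving $G_1|_D=G_2|_D$ by means of (2) gives $f_2=1$ and $c_2=-2Hq/w$.

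The class $(0,A_2)$ specializes to $H$ on $X$, and $A_2^2=A_2H$. Pairing with this class, we find
$$I^X=(qQ)^H\big(1+(16-2)(H+H^2)\,qQ+\cdots\big).$$
Theorem 1.1 therefore gives $14\cdot24=336$ lines on $X$. Using $F_1$ on both sides gives $288$, and using $F_2$ on both sides gives $384$.

## 4. Tyurin degenerations in all dimensions

### 4.1. Set-up

For $i=1,2$, let $(F_i,D,L_i)$ be as in §2, with blow-up $X_i$, classes $N_i,A_i,B_i$ and LG period $I_i$. We assume:

1. $X_1\cup_DX_2$ is the special fiber of a Tyurin degeneration of $X$.
2. The admissible subspaces for $F_1$ and $F_2$ restrict to the same subspace $V\subset H^2(D,\mathbb Q)$, and some $\omega\in V$ is ample on both.

The two normal bundles of $D$ are dual, so $\nu:=N_1-L_1=L_2-N_2$.

If the $F_i$ are Fano and $n\ge4$, then condition 2 holds with $V=H^2(D,\mathbb Q)$. Indeed, $H^2(F_i)=H^2(D)$ by the Lefschetz theorem, and $\overline{\mathrm{NE}}(D)=\overline{\mathrm{NE}}(F_i)$ by a theorem of Kollár [Bo, Appendix]. Any smooth $C\in|N_1+N_2|$ on $D$ then gives an example with $L_1=0$, by [KN].

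Give $q^\beta Q_1^{e_1}Q_2^{e_2}$ the degree $\omega\cdot\beta+\epsilon_1e_1+\epsilon_2e_2$. For small $\epsilon_i>0$, all nonconstant monomials of $I_1$ and $I_2$ have positive degree, and this persists when $(\omega,\epsilon_1,\epsilon_2)$ is perturbed. So we can choose a basis $x_1,\dots,x_{\rho+2}$ of the lattice of monomials in which they all have nonnegative exponents. Put
$$\Lambda=\mathbb C[[x]],\qquad \mathcal R=\mathbb C[w^{\pm1}][[x]],\qquad \mathfrak m=(x_1,\dots,x_{\rho+2}).$$
We write $\mathrm{CT}(g)=\frac1{2\pi i}\oint g\,\frac{dw}w$ for the constant term in $w$.

Every class $\gamma\in H^*(X_1\cup X_2)$ specializes to a class on $X$. A pair $(\alpha_1,\alpha_2)\in H^*(X_1)\oplus H^*(X_2)$ *represents* $\alpha\in H^*(X)$ if, for all such $\gamma$,
$$\int_X\gamma\,\alpha=\int_{X_1}\gamma\,\alpha_1+\int_{X_2}\gamma\,\alpha_2.$$
If $\iota_i:D\to X_i$ are the inclusions, then $(\iota_{1*}\kappa,-\iota_{2*}\kappa)$ represents $0$ for every $\kappa\in H^*(D)$.

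### 4.2. Gluing the periods

**Proposition 4.1.** *There are unique $f_i\in1+\mathfrak m\mathcal R$ and $c_i\in V\otimes\mathfrak m\mathcal R$ with the following properties. The pair $(\log f_1,c_1)$ involves only nonnegative powers of $w$, the pair $(\log f_2,c_2)$ involves only negative powers of $w$, and*
$$G_1=f_1I_1(t+c_1,Q_1;w),\qquad G_2=f_2I_2(t+c_2,Q_2;w^{-1})$$
*satisfy $G_1|_D=G_2|_D$.*

*Proof.* By (1) and (2), the restrictions of $I_1(t,Q_1;w)$ and $I_2(t,Q_2;w^{-1})$ to $D$ both have the form
$$e^{\alpha_i}\,w^{\nu/z}J_D(t-\nu\log w+b_i),\qquad \ell_i(t):=(\alpha_i,b_i)\in(\mathbb C\oplus V)\otimes\mathfrak m\mathcal R.$$
Two such expressions agree exactly when their pairs $(\alpha,b)$ agree. So the condition $G_1|_D=G_2|_D$ reads
$$(\log f_1,c_1)-(\log f_2,c_2)=\ell_2(t+c_2)-\ell_1(t+c_1).\tag{3}$$
Modulo $\mathfrak m^{k+1}$, the right side depends only on $c_1,c_2$ modulo $\mathfrak m^k$. Splitting it into nonnegative and negative powers of $w$ determines the solution by induction on $k$. ∎

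We define $I^X=(\mathrm{CT}\,G_1,\mathrm{CT}\,G_2)$.

Give $q^\beta Q_1^{e_1}Q_2^{e_2}$ the *weight* $e_2-e_1-\nu\cdot\beta$. The same induction shows that a monomial of weight $k$ occurs in $f_i$, $c_i$ and $G_i$ only together with $w^k$. Hence nothing is lost by setting $w=1$, and $\mathrm{CT}$ then extracts the part of weight zero.

### 4.3. The Hadamard product

Let $\star_q$ denote the Hadamard product in $q$. Put $g_i(q,Q_i)=e^{-t/z}I_i(t,Q_i;1)|_D$.

**Corollary 4.2.** *If $\Pi_1=\Pi_2=\Pi$, then*
$$f_1=\frac1{1-Q_2w},\quad c_1=-N_2\log(1-Q_2w),\quad f_2=\frac1{1-Q_1/w},\quad c_2=-N_1\log(1-Q_1/w),$$
*and*
$$\big(e^{-t/z}I^X|_D\big)\star_q\big(e^{-t/z}\Pi\big)=\frac1{2\pi i}\oint g_1(qw^{-\nu},Q_1/w)\star_q g_2(q,Q_2w)\,\frac{dw}w .$$

*Proof.* With these choices, (2) shows that both $G_i|_D$ equal
$$e^{t/z}\sum_\beta\Pi_\beta\,q^\beta w^{-\nu\cdot\beta}(1-Q_1/w)^{-1-N_1\cdot\beta-N_1/z}\,(1-Q_2w)^{-1-N_2\cdot\beta-N_2/z}.$$
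Uniqueness in Proposition 4.1 gives the first claim. Comparing coefficients of $q^\beta$ gives the second. ∎

**Remark 4.3.** The $H^0$-component of this identity is the period relation of [DKY, Theorem 1.1]. Their $I$-function identity also involves a substitution $p_0=\rho_{0,2}$, which reads $A_2=N_1$ in our notation. It is the specialization from $X_1\cup X_2$ to $X$: when $L_1=0$, we have $(0,A_2)-(N_1,N_1)=(-B_1,B_2)$, and this represents $0$.

### 4.4. Generalized functional invariants

Set $w=1$ and
$$a_i=\frac{f_i}{1-Q_i},\qquad t_i=t+c_i-N_i\log(1-Q_i).$$
By (2), the gluing condition says that $a_1\Pi_1(t_1)=a_2\Pi_2(t_2)$. If the periods have a common moduli space, we can therefore define the *glued functional invariant*
$$\lambda=\mu_1(a_1,t_1)=\mu_2(a_2,t_2).$$
These substitutions are legitimate. They multiply each $q^\beta$ by a unit, and $a_i=(1-Q_1)^{-1}(1-Q_2)^{-1}$ is nonconstant at $q=0$. So they kill no nonzero series in $q$ with coefficients in $\mathbb C[a]$.

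**Theorem 4.4.** *Suppose the periods have a common moduli space. Then, with $w$ restored, $\lambda$ is a rational function of $w$ whose coefficients are algebraic over $\mathbb C(x)$. The series $f_i$ and $e^{c_i\cdot\beta}$ are algebraic.*

*Proof.* Assign positive, $\mathbb Q$-linearly independent valuations to the $x_j$. Let $\mathbb F$ be the completion of $\operatorname{Frac}\Lambda$, and let $K\subset\mathbb F$ be the subfield of weight zero. The element $\zeta=Q_2$ has weight one. Every element of $\mathbb F$ is uniquely a convergent sum $\sum_{k\in\mathbb Z}b_k\zeta^k$ with $b_k\in K$, and restoring $w$ replaces $\zeta$ by $\zeta w$.

Let $\mathbb F_+$ and $\mathbb F_-$ consist of the sums over $k\ge0$ and $k\le0$. These are the rings of analytic functions on two closed discs covering $\mathbb P^1_K$. The series $f_1,e^{c_1\cdot\beta}$ are units of $\mathbb F_+$. The series $f_2,e^{c_2\cdot\beta}$ are units of $\mathbb F_-$ with value $1$ at $\infty$.

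*Rationality.* Each component of $\lambda$ lies in $\operatorname{Frac}\mathbb F_+\cap\operatorname{Frac}\mathbb F_-$. By Weierstrass preparation, its product with some nonzero polynomial in $\zeta$ lies in $\mathbb F_+\cap\zeta^k\mathbb F_-$ for some $k$. This product is then a polynomial. So the components of $\lambda$ lie in $K(\zeta)$.

*Algebraicity.* Let $k_0$ be the weight zero subfield of $\mathbb C(x)$. Let $k_1\subset K$ be generated over $k_0$ by the coefficients of $\lambda$, written in lowest terms with monic denominators. The $\mu_i$ are generically finite, so the $f_i$ and $e^{c_i\cdot\beta}$ generate a finite extension $\mathbb E$ of $k_1(\zeta)$. It suffices to show that every $k_0$-derivation $\delta$ of $k_1$ is zero. Extend $\delta$ to $\mathbb E$ by $\delta\zeta=0$.

We claim that $\delta g\in\mathbb F_+$ for every $g\in\mathbb E\cap\mathbb F_+$. We have $\delta g\in k_1(\zeta,g)\subset\operatorname{Frac}\mathbb F_+$, so we must only exclude poles. Let $\zeta_0\in\overline K$ be a point of the disc, and extend $\delta$ arbitrarily to $\overline K$. Let it act on $\overline K((\zeta-\zeta_0))$ through the coefficients and by $\delta(\zeta-\zeta_0)=-\delta\zeta_0$. This derivation kills $\zeta$ and preserves $\overline K[[\zeta-\zeta_0]]$. It agrees with $\delta$ on $g$, because $g$ is algebraic over $k_1(\zeta)$. This proves the claim.

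The same argument applies to $\mathbb F_-$, and there it also gives $(\delta g)(\infty)=\delta(g(\infty))$. Put $v_i=(\delta\log f_i,\delta c_i)$, where $\delta c_i\cdot\beta$ means $\delta\log e^{c_i\cdot\beta}$. Then $v_1$ has entries in $\mathbb F_+$ and $v_2$ has entries in $\zeta^{-1}\mathbb F_-$. In particular $|v_1|\le|v_1-v_2|$.

Now apply $\delta$ to $\mu_1(a_1,t_1)=\mu_2(a_2,t_2)$. Since $d\mu_1=d\mu_2\,d\varphi$ and $d\mu_2$ is invertible, we get $v_2=d\varphi\cdot v_1$. Here $d\varphi\equiv1$ modulo $\mathfrak m$, so $|v_1-v_2|<|v_1|$ unless $v_1=0$. Hence $v_1=0$. It follows that $\delta\lambda=0$, and so $\delta=0$ on $k_1$. ∎

We now give an enumerative criterion for the hypothesis of Theorem 4.4.

**Definition 4.5.** $D$ is *nondegenerate* if $V^*$ is spanned by the degrees $\beta$ for which some invariant $\langle\psi^jv^{n-3-j}\rangle^D_{0,1,\beta}$, with $v\in V$, is nonzero.

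By (1), nondegeneracy can be verified from finitely many terms of either period.

**Proposition 4.6.** *If $F_1,F_2$ are Fano and $D$ is nondegenerate, then the periods have a common moduli space.*

*Proof.* For a Fano manifold, $|J_\beta|\le C^{N\cdot\beta+1}/(N\cdot\beta)!$ at $z=\pm1$, for some constant $C$ (see [Ir]). So the $\Pi_i$ and $J_D$ converge near $q=0$. For $s=(\log a,t)$ put
$$\mathcal K_i(s,s')=aa'\int_D\Pi_i(t)|_{z=-1}\,\Pi_i(t')|_{z=1}.$$
The map $\varphi$ carries $\mathcal K_1$ to $\mathcal K_2$. We will obtain the $\mu_i$ as invariants of this kernel.

*Step 1: all derivatives of $\mathcal K_i$ along the diagonal are rational in $(a,q)$.* (Compare the second structure connection in [IMM].) We drop the index $i$. Let $P,P'$ be homogeneous polynomials in the derivatives $\partial_v$, $v\in V$. Put
$$\mathbf a=P(z\partial)J_F(t,z),\qquad \mathbf b=P'(-z\partial)J_F(t,-z).$$
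A subscript will denote the part of given anticanonical degree. Then
$$\int_DP(z\partial)\Pi(z)\cdot P'(-z\partial)\Pi(-z)=\sum_{d,e}\int_F\mathbf a_d\mathbf b_e\prod_{k=-e}^{d}(N+kz)=\sum_{l\ge0}\Big[\int_F\mathbf b\prod_{j=0}^l(z\partial_N-jz)\,\mathbf a\Big]_l .$$

The fundamental solution of the quantum connection is unitary and intertwines $z\partial_v$ with $z\partial_v+v*$. So the expression in brackets equals $\int_F\hat{\mathbf b}\,R_{l+1}$, where
$$R_l=\prod_{j<l}(N*{}+z\partial_N-jz)\,\hat{\mathbf a}.$$
Here $\hat{\mathbf a},\hat{\mathbf b}$ are polynomial in $q$ and $z$, because $F$ is Fano.

This integral is homogeneous of degree $l+p$, where $p=\deg P+\deg P'+1-n$. Taking $[\ ]_l$ therefore means taking the $z^p$ term, for every $l$. The series $R=\sum_lR_l\epsilon^l$ satisfies
$$(1-\epsilon N*)R=\hat{\mathbf a}+\epsilon z(\partial_N-\epsilon\partial_\epsilon)R.$$
So each coefficient of $R$ in $z$ is rational, with denominator a power of $\det(1-\epsilon N*)$. This determinant equals $1$ at $q=0$, so we may set $\epsilon=1$. This proves Step 1.

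*Step 2: no nonzero formal vector field at a point preserves the kernel and moves that point.* Put
$$\mathcal K(\tau,\tau')=\int_DJ_D(\tau,-1)\,J_D(\tau',1).$$
By (1), such a vector field gives a formal function $g(\tau)$ and a formal vector field $\xi(\tau)$, not both zero, with
$$\big(g(\tau)+\partial_{\xi(\tau)}+g(\tau')+\partial'_{\xi(\tau')}\big)\mathcal K=0.\tag{4}$$

The span of the Taylor coefficients of $J_D(\tau',1)$ contains every $e^v$ with $v\in V$, since a linear form that kills $J_D$ kills its degree zero term. So (4) shows that $\int_De^v(g+\partial_\xi)J_D(\tau,-1)$ is a linear combination of the components of $J_D(\tau,-1)$.

We have $J_D(\tau,-1)=1-\tau+\cdots$. By the Hodge index theorem, a class $\eta\in V$ is determined by the polynomial $v\mapsto\int_D\eta\, v^{n-2}$. Taking the parts of degree $n-1$ and $n-2$ in $v$, we see that $g$ and $\xi$ are polynomials in $\tau$ whose coefficients are series in the $e^{\tau\cdot\beta}$.

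The kernel $\mathcal K$ depends on the polynomial variables only through $\tau'-\tau$. We may therefore differentiate $(g,\xi)$ in these variables until we reach a nonzero solution of (4) that is a series in the $e^{\tau\cdot\beta}$ alone. Let $(g_0,\xi_0)$ be its constant term. Setting $e^{\tau'\cdot\beta}=0$ for $\beta\ne0$ in (4) gives
$$\int_De^{\tau'}\,(g+g_0+\partial_\xi+\xi_0\cup)\,J_D(\tau,-1)=0.$$
The two highest degrees in $\tau'$ give $g=0$ and $\xi=\xi_0$. What remains is $(\xi_0\cdot\beta)\int_De^vJ^D_\beta(-1)=0$ for all $\beta$ and $v$. Nondegeneracy forces $\xi_0=0$, a contradiction.

*Step 3: construction of the $\mu_i$.* Let $j_i(s)$ be the $k$-jet of $\mathcal K_i$ at $(s,s)$. By Step 1, $j_i$ is a rational map from $\mathbb C^*\times T_i$ to a vector space. The connected group $\mathcal G_k$ of $k$-jets of coordinate changes acts on this space, and $j_2(\varphi(s))$ lies in the orbit of $j_1(s)$.

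So the orbits through the images of $j_1$ and of $j_2$ sweep out dense subsets of the same irreducible variety. By Rosenlicht's theorem [Ro], a dense invariant open subset of it has a smooth geometric quotient map to a variety $M_k$. We obtain dominant rational maps $\mu_i$ to $M_k$ with $\mu_1=\mu_2\circ\varphi$.

Suppose $\mu_1$ is not generically finite for any $k$. At a very general point $s$, the kernels of $d\mu_1$ decrease with $k$, so they share a vector $v\neq0$. For each $k$, the derivative of $j_1$ along $v$ is tangent to the orbit. Thus some $k$-jet of a vector field with value $v$ at $s$ preserves $\mathcal K_1$ to order $k$.

These jets form an inverse system of nonempty finite-dimensional affine spaces, whose limit is nonempty. This contradicts Step 2. Hence $\dim M_k=\rho+1$ for large $k$, and a transcendence basis of $\mathbb C(M_k)$ gives the required maps. ∎

### 4.5. Picard–Fuchs equations

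A power series is *D-finite* if its partial derivatives span a finite-dimensional space over $\mathbb C(x)$.

**Theorem 4.7.** *Suppose $F_1,F_2$ are Fano and the periods have a common moduli space. Then all components of $e^{-\sigma_i/z}\,\mathrm{CT}\,G_i$ are D-finite.*

*Proof.* By [Lip], D-finite series are closed under sums, products, algebraic substitutions, diagonals and Hadamard products. In particular, D-finiteness is preserved when the array of coefficients is pulled back by an integral linear map, or restricted to a rational polyhedral cone.

The series $e^{-t/z}J_{F_i}$ is D-finite, because the quantum differential equations of a Fano manifold have polynomial coefficients. The two other factors in Definition 2.1 satisfy first order recurrences in $e+N\cdot\beta$ and in $e$. Treating $e\ge0$ and $e<0$ separately, we conclude that $e^{-\sigma_i/z}I_i(t,Q_i;1)$ is D-finite.

By Theorem 4.4, the substitution $q^\beta\mapsto q^\beta e^{c_i\cdot\beta}$ is algebraic, and so is $f_i$. The components of $e^{c_i/z}$ are polynomials in logarithms of algebraic series. Hence $e^{-\sigma_i/z}G_i$ is D-finite at $w=1$, and so is its weight zero part. ∎

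## 5. Gromov–Witten invariants

### 5.1. Definition

Let $(Y,D)$ be as in §2.2. We write $[\delta]_k$ for a relative marking of contact order $k\geq1$ with insertion $\delta\in H^*(D)$. Fix $\sigma'\in\sigma+H^2(Y)\otimes\mathfrak m$ and classes $p_k\in H^2(D)\otimes\mathfrak m$ that tend to zero. For an insertion $\alpha$, put
$$\langle\!\langle\alpha\rangle\!\rangle=\sum_{d\ne0}\ \sum_{l\ge0}\ \sum_{k_1,\dots,k_l\ge1}\frac{e^{\sigma'\cdot d}}{l!}\big\langle\alpha,[p_{k_1}]_{k_1},\dots,[p_{k_l}]_{k_l}\big\rangle^{(Y,D)}_{0,d}.$$
We need two generating functions:
$$J_{(Y,D)}(\sigma',p)=e^{\sigma'/z}\Big(1+\sum_a\phi^a\Big\langle\!\!\Big\langle\frac{\phi_a}{z(z-\psi)}\Big\rangle\!\!\Big\rangle\Big),\qquad \int_D\delta\cdot P_k(\sigma',p)=k\,\langle\!\langle[\delta]_k\rangle\!\rangle .$$
In the first, $\phi_a\in H^*(Y)$ is inserted at an interior marking. A dimension count gives $P_k\in H^2(D)\otimes\mathfrak m$.

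Let $Y_r$ be the $r$-th root stack of $Y$ along $D$, and let $\mathbf 1_{k/r}$ be the unit of its sector of age $k/r$. The pairing of $\delta\mathbf 1_{k/r}$ with $\delta'\mathbf 1_{1-k/r}$ is $\frac1r\int_D\delta\delta'$.

By [ACW], each genus zero relative invariant equals the invariant of $Y_r$ in which $[\delta]_k$ is replaced by $\delta\mathbf 1_{k/r}$, once $r$ is sufficiently large and divisible.

We say that a series $\mathbf f(z)$ *lies on the cone* of $Y_r$ if $-z\mathbf f(-z)$ lies on Givental's Lagrangian cone. Such a series of the form $1+\tau/z+O(z^{-2})$ is the big $J$-function at $\tau$.

### 5.2. A mirror theorem for root stacks

For $m\in\mathbb Z$ put
$$\Gamma_m=\frac{\prod_{b\le0}(B/r+bz)}{\prod_{b\le m/r}(B/r+bz)}\;\mathbf 1_{\langle-m/r\rangle},$$
where both products run over $b\in m/r+\mathbb Z$. Let $\mathcal T$ be the $H^*(Y)$-linear map with $\mathcal T(w^{-m})=\Gamma_m$. Classes on $Y$ act on the twisted sectors by restriction to $D$. For $0<k<r$ we have
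$$\mathcal T(1)=1,\qquad\mathcal T(w^k)=\mathbf 1_{k/r},\qquad\mathcal T(w^{-k})=\frac r{B+kz}\,\mathbf 1_{1-k/r}.\tag{5}$$

**Proposition 5.1.** *Let $f-1$ and $\Phi$ lie in $\mathfrak m\mathcal R$, and let $c\in V\otimes\mathfrak m\mathcal R$. Suppose all three involve only nonnegative powers of $w$. Then $\mathcal T\big(e^{\Phi/z}f\,I(t+c,Q;w)\big)$ lies on the cone of $Y_r$.*

*Proof.* We first show that $\mathbf I=\mathcal T(e^{\theta w/z}I)$ lies on the cone, where $\theta$ is a formal variable. For $L=0$ this is the construction of [FTY, §3].

Let $\mathbb P\to F$ be the split $\mathbb P^1$-bundle with fiber coordinates $a,b$ of classes $A,B$, where $B-A=\nu$. Let $s_D$ and $s_L$ be the sections that define $C$. Then
$$Y=\{s_D\,a=s_L\,b\}\subset\mathbb P,$$
and $Y$ meets $\{b=0\}$ transversally in $D$. So $Y_r$ is a hypersurface in the root stack $\mathbb P_r$ of $\mathbb P$ along $\{b=0\}$.

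The stack $\mathbb P_r$ is a toric stack bundle over $F$. The mirror theorem of [JTY], extended by the sector of age $1/r$, says that
$$e^{\sigma/z}\sum_{\beta,e,j}J_\beta\,\frac{\prod_{k\le0}(A+kz)}{\prod_{k\le e}(A+kz)}\,q^\beta Q^e\,\frac{\theta^j}{j!\,z^j}\,\Gamma_{m-j}$$
lies on the cone of $\mathbb P_r$.

The class of $Y$ is $A+N=B+L$. It is nef, being the tautological class of the nef bundle $N\oplus L$. It is also pulled back from the coarse space, so it is convex. Orbifold quantum Lefschetz [CCIT09, CCIT14] multiplies each term by $\prod_{k=1}^{e+N\cdot\beta}(A+N+kz)$ and restricts to $Y_r$. The result is $\mathbf I$.

Next we use the lemma of [CG, Gi]. If a family lies on the cone and $\Psi$ is a differential operator, polynomial in $z$, $z\partial_v$ and $z\partial_\theta$, with small constant coefficients, then $e^{\Psi/z}$ carries it to another family on the cone. On $\mathbf I$, the operator $z\partial_\theta$ acts as multiplication by $w$ inside $\mathcal T$. Write $c=\sum_k c_kw^k$ and take
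$$\Psi=\Phi(z\partial_\theta)+z\log f(z\partial_\theta)+\sum_k(z\partial_\theta)^k\,z\partial_{c_k}.$$
We treat the coefficients of $\Phi,f,c$ as independent parameters while applying $e^{\Psi/z}$, and specialize them afterwards. Setting $\theta=0$ gives the claim. ∎

The next lemma is the change of variables described in §1.3.

**Lemma 5.2.** *Let $h\in\mathfrak m\mathcal R$ and $y=we^{h}$. Suppose that $G,\widetilde G\in H^*(Y)[z^{-1}]\otimes\mathcal R$ satisfy*
$$G(w)=\widetilde G(y)\,e^{-hB/z}\,(1+w\partial_wh).$$
*Then $\mathcal T\big(e^{(y^r-w^r)/z}G(w)\big)=\mathcal T\big(\widetilde G(w)\big)$.*

*Proof.* The definition of $\Gamma_m$ gives $r\,\Gamma_{m-r}=(B+mz)\Gamma_m$. Equivalently, $\mathcal T\circ\nabla=0$, where
$$\nabla=w\partial_w+\frac{rw^r-B}z .$$
For a parameter $s$, put $y_s=we^{sh}$ and
$$U_s=e^{(y_s^r-w^r)/z}\,e^{-shB/z}\,\widetilde G(y_s).$$
The chain rule gives
$$\partial_s\big((1+s\,w\partial_wh)\,U_s\big)=\nabla(h\,U_s).$$
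So $\mathcal T\big((1+s\,w\partial_wh)U_s\big)$ does not depend on $s$. Its values at $s=1$ and $s=0$ are the two sides of the claim. ∎

### 5.3. A mirror theorem for log Calabi–Yau pairs

Let $G=f\,I(t+c,Q;w)$, with $f,c$ as in Proposition 5.1. Write $G=G^0+G^1/z+\cdots$ with $G^j\in H^{2j}(Y)$. Put $\varpi=\mathrm{CT}\,G^0$. Choose $h\in\mathfrak m\mathcal R$ with
$$1+w\partial_wh=G^0/\varpi,$$
and set $y=we^h$. Expand
$$u=\frac{G^1}{G^0}+hB=\sum_{k\in\mathbb Z}u_k\,y^k\tag{6}$$
as a Laurent series in $y$.

**Theorem 5.3.** *For $\sigma'=u_0$ and $p_k=u_k|_D$ $(k\ge1)$, we have*
$$P_k(\sigma',p)=u_{-k}|_D,\qquad J_{(Y,D)}(\sigma',p)=\frac1\varpi\,\mathrm{CT}\big(e^{hB/z}G\big).$$

*Proof.* Replacing $f$ by $f/\varpi$, we may assume that $\varpi=1$. Define $\widetilde G=\sum_k\widetilde G_ky^k$ as in Lemma 5.2. By the choice of $h$,
$$\widetilde G=1+u/z+O(z^{-2}).$$

We work modulo a fixed power of $\mathfrak m$. Then $h$ is a nilpotent Laurent polynomial, so the powers of $w$ in $e^{rh}$ are bounded independently of $r$. For large $r$,
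$$\Phi=y^r-w^r=w^r(e^{rh}-1)$$
is therefore a polynomial in $w$ with coefficients in $\mathfrak m$. Proposition 5.1 and Lemma 5.2 show that $\mathcal T(\widetilde G(w))$ lies on the cone of $Y_r$.

The Laurent polynomial $\widetilde G$ does not depend on $r$. For large $r$, (5) gives
$$\mathcal T(\widetilde G(w))=\widetilde G_0+\sum_{k>0}\widetilde G_k\,\mathbf 1_{k/r}+\sum_{k>0}\frac{r\,\widetilde G_{-k}}{B+kz}\,\mathbf 1_{1-k/r}.\tag{7}$$
Since $\widetilde G_{-k}=O(z^{-1})$, the last sum is $O(z^{-2})$. Hence (7) is the big $J$-function of $Y_r$ at
$$u_0+\sum_{k>0}p_k\mathbf 1_{k/r}.$$
Only small ages occur in this point.

The curve classes, the numbers of markings and the indices $k$ that contribute are bounded independently of $r$. An invariant of $Y_r$ of class $d$ with ages $k_j/r$ vanishes unless $\sum k_j\equiv B\cdot d$ modulo $r$. For large $r$ this forces $\sum k_j=B\cdot d$. So [ACW] applies to the following two components of (7), for $r$ large and divisible.

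- The untwisted component is $J_{(Y,D)}(\sigma',p)$. By (7) it equals $\widetilde G_0$, which is $\mathrm{CT}(e^{hB/z}G)$ because residues are invariant under the substitution $y=we^h$.
- The coefficient of $z^{-2}\mathbf 1_{1-k/r}$ is $(r/k)P_k$. By (7) it equals $(r/k)\,u_{-k}|_D$.

The power of $\mathfrak m$ was arbitrary, so the theorem follows. ∎

### 5.4. Relation with the degeneration formula

We return to the setting of §4.1. Let $\sigma'=(\sigma_1',\sigma_2')$ be a pair of classes as in §5.1 that agree on $D$. It defines a class on $X$.

In genus zero, the degeneration formula [Li] expresses an invariant of $X$ as a sum over bipartite trees, weighted by their automorphisms. The vertices carry relative invariants of the $(X_i,D)$. An edge of contact order $k$ carries $k$ times the diagonal of $D$.

For a one-point invariant, root each tree at the vertex carrying the marking. Let $p_k^{(i)}\in H^*(D)$ be the sum of the contributions of all branches attached by an edge of order $k$ to a vertex in $X_i$. Such a branch starts with a vertex in the other component, to which further branches are attached. Hence
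$$p^{(1)}_k=P_k^{(X_2,D)}(\sigma_2',p^{(2)}),\qquad p_k^{(2)}=P_k^{(X_1,D)}(\sigma_1',p^{(1)}).\tag{8}$$
Every vertex has nonzero curve class. So, by induction on powers of $\mathfrak m$, the $p_k^{(i)}$ lie in $H^2(D)\otimes\mathfrak m$ and are the unique solution of (8). Summing over the root vertex, the degeneration formula says that
$$\big(J_{(X_1,D)}(\sigma_1',p^{(1)}),\ J_{(X_2,D)}(\sigma_2',p^{(2)})\big)\quad\text{represents}\quad J_X(\sigma').\tag{9}$$

**Theorem 5.4.** *In the setting of §4.1, write $I^X=\varpi\,(1+\tau/z+\cdots)$. Then $I^X/\varpi$ represents $J_X(\tau)$.*

*Proof.* Since $G_1|_D=G_2|_D$, we have $G_1^0=G_2^0$. So both sides have the same $\varpi$, and the two components of $\tau$ agree on $D$.

Apply Theorem 5.3 to $G_1$, with coordinate $w$ and function $h$. For $G_2$ the coordinate is $w^{-1}$, and we may take the function $-h$. The new coordinates on the two sides are then $y$ and $y^{-1}$.

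Since $B_1|_D=-B_2|_D$, the two series (6) have the same restriction to $D$. Comparing coefficients of $y^k$ gives
$$u^{(1)}_k|_D=u^{(2)}_{-k}|_D\qquad(k\in\mathbb Z).$$
For $k=0$, this says that the classes $\sigma_i'=u_0^{(i)}$ agree on $D$. For $k\neq0$, Theorem 5.3 turns it into (8), with $p^{(i)}_k=u^{(i)}_k|_D$. Thus the gluing equation (3) solves the matching equations of the degeneration formula.

By (9) and Theorem 5.3, $\varpi J_X(\sigma')$ is represented by
$$\big(\mathrm{CT}(e^{hB_1/z}G_1),\ \mathrm{CT}(e^{-hB_2/z}G_2)\big).$$
We have $B_i\,\alpha=\iota_{i*}(\alpha|_D)$, with $B_1|_D=\nu$ and $B_2|_D=-\nu$. So this pair differs from $I^X$ by $(\iota_{1*}\kappa,-\iota_{2*}\kappa)$, where
$$\kappa=\mathrm{CT}\Big(\frac{e^{h\nu/z}-1}{\nu}\;G_1|_D\Big).$$
That difference represents $0$, so $I^X/\varpi$ represents $J_X(\sigma')$.

Finally, the coefficients of $z^{-1}$ show that $\sigma'-\tau$ is a multiple of $(B_1,-B_2)$. Hence $\sigma'=\tau$ on $X$. ∎
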